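\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Zero-temperature spinglass-ferromagnetic transition on diamond lattices: \\
the critical and spin-glass stiffness exponents differ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Ising spins with Gaussian couplings of mean $J_0$ and unit variance, we analyze the Migdal-Kadanoff renormalization of the domain-wall energy at zero temperature, with branching ratio $b=2^{d-1}$. Numerical work had led to the conclusion that the critical stiffness exponent $\theta^c$ and the spin-glass stiffness exponent $\theta^{SG}$ coincide once $d$ is large enough. We prove that this never happens. In every integer dimension $d\geq 2$, the flow at $J_0=0$ converges to a fixed shape, and the width of the renormalized coupling grows with a strictly larger exponent at any critical point. For all sufficiently large $d$, we also prove that the critical point is unique and that the amplitudes of both phases obey scaling with a single exponent $\nu$. We expand all the exponents with error bounds, and find in particular $\theta^c-\theta^{SG}=\frac{\pi-2}{\ln 2}\,2^{-d}+O(4^{-d})$.
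\end{abstract}

\maketitle

\section{Introduction}

A transition governed by a zero-temperature fixed point has a stiffness exponent of its own, in addition to those of the two phases that it separates. A basic example is the random bond Ising model
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j
\end{equation}
with independent Gaussian couplings of mean $J_0\geq0$ and variance one. In the droplet theory \cite{droplet}, its ground states are probed through the renormalized coupling
\begin{equation}
J^R(L)=\tfrac12\left[E^{(AF)}_{GS}(L)-E^{(F)}_{GS}(L)\right],
\end{equation}
which compares antiferromagnetic and ferromagnetic boundary conditions at size $L$. Three regimes are expected for its average $J^R_{av}$ and its standard deviation $\Delta J^R$:

(i) in the spin-glass phase, $J^R_{av}/\Delta J^R\to0$ and
\begin{equation}
\Delta J^R\simeq\Upsilon(J_0)L^{\theta^{SG}};
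\label{regSG}
\end{equation}

(ii) in the ferromagnetic phase,
\begin{equation}
J^R_{av}\simeq\sigma(J_0)L^{d-1},\qquad \Delta J^R\simeq\rho(J_0)L^{\theta^F_{var}};
\label{regF}
\end{equation}

(iii) at the critical point $J_c$, the ratio $J^R_{av}/\Delta J^R$ has a positive finite limit and
\begin{equation}
J^R_{av}\propto\Delta J^R\propto L^{\theta^c}.
\label{regC}
\end{equation}

On the square lattice one measures $\theta^c\simeq0.15$, whereas $\theta^{SG}<0$ (see \cite{pandey} and references therein). Monthus and Garel \cite{MG} estimated all the exponents numerically for $2\leq d\leq6$ in the Migdal-Kadanoff scheme, which is exact on the diamond lattice of branching ratio $b=2^{d-1}$ \cite{berker}. Their main conclusion was that $\theta^c$ and $\theta^{SG}$ differ in low dimensions but coincide in high enough dimension, as they do in the spherical model. They also suggested that the spherical value $r=1/2$ describes the amplitude $\rho\propto(J_0-J_c)^r$ at large $d$.

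Analytical work on this lattice goes back to the Gaussian approximation of Southern and Young \cite{SY} and to the large-$b$ analysis of Gardner \cite{gardner}. Bouchaud, Krzakala and Martin \cite{BKM} obtained a formal $1/b$ expansion of $\theta^{SG}$. Spin-glass order at low temperature was proved by Collet and Eckmann \cite{CE} for very large $b$, and recently by Pei \cite{pei} for $b\geq3$. Kamphorst \cite{kamphorst} constructed a mixed ferromagnetic--spin-glass fixed point for large $b$, but it lies at finite temperature and has two unstable directions. We are not aware of earlier rigorous results on the exponents of the zero-temperature transition.

Our purpose is to decide the relation between $\theta^c$ and $\theta^{SG}$ on these lattices by a proof. In Section \ref{sec_all}, we show that the critical growth is strictly faster than the spin-glass growth in every integer dimension $d\geq2$ (Theorem \ref{thm1}). In Section \ref{sec_large}, we establish the whole picture (i)--(iii) for large $d$ and compute the exponents (Theorem \ref{thm2}). Section \ref{sec_conclusion} summarizes what is proved and what remains open. Appendix \ref{app} contains the estimates on characteristic functions.

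\section{Migdal-Kadanoff renormalization in any dimension $d\geq2$}
\label{sec_all}

\subsection{Recursion for the renormalized coupling}

Generation $n=0$ of the diamond lattice is a single bond between two sites $A$ and $B$. Each new generation replaces every bond by $b$ parallel branches of two bonds, so that $L=2^n$ and $d=1+\log_2b$. At zero temperature, couplings in parallel add up, and couplings in series combine as
\begin{equation}
x\star x'={\rm sign}(xx')\min(|x|,|x'|)=\frac{|x+x'|-|x-x'|}{2}.
\label{star}
\end{equation}
We define the following operations on probability laws, where all copies are independent:
\begin{equation}
\cS X=X\star X',\qquad \cP K=K_1+\dots+K_b,\qquad \cR=\cP\cS .
\end{equation}
They commute with multiplication by a positive constant. The law of $J^R(2^n)$ is that of $X_n=\cR^nX_0$, where $X_0$ is the bare coupling. We write $Y_n$ for the same flow at $J_0=0$. If $X$ has density $p$, then $\cS X$ has density
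\begin{equation}
q(x)=2\left[p(x)\Prob(X>|x|)+p(-x)\Prob(X<-|x|)\right]\leq 2\max[p(x),p(-x)]\,\Prob(|X|>|x|).
\label{q}
\end{equation}

In this section $b$ is even, which covers all integer $d\geq2$. We can then write $X_n=V_n+V_n'$ with two independent copies of a variable $V_n$. For $n\geq1$ this variable is the sum of $b/2$ branches, and for $n=0$ it is Gaussian.

\subsection{Order parameter and definition of the phases}
\label{sec_order}

The ferromagnetic order parameter is the disorder-averaged end-to-end correlation in the ground state,
\begin{equation}
c_n=\overline{S_AS_B}=\overline{{\rm sign}\,X_n}.
\end{equation}
We define the spin-glass phase as $\Omega_{SG}=\{J_0\geq0:\ c_n\to0\}$.

The asymmetry of a variable $X$ is described by the even function $D_X(x)=\Prob(X>x)-\Prob(-X>x)$ and by $k(X)=\sup|D_X|$. Eq.~\ref{star} gives $D_{\cS X}=D_X^2$, an identity familiar from min-sum decoding. The property $D_X\geq0$ says that $X$ stochastically dominates $-X$, so it is preserved by independent sums. It therefore holds for all $X_n$ and $V_n$. The Kolmogorov distance $k$ is subadditive under independent sums, so $k_n=k(X_n)$ satisfies
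\begin{equation}
k_{n+1}\leq b\,k_n^2 .
\label{krec}
\end{equation}

To compare $k_n$ with $c_n=D_{X_n}(0)$, set $V=V_n$ and note that
\begin{equation}
c_n=2\left[\Prob(V>-V')-\Prob(V>V')\right]=2\,\overline{D_V(V)} .
\end{equation}
If $D_V$ is maximal at $y_0$, then $\Prob(V>y_0)\geq k(V)$, and $D_V(y)\geq k(V)-\Prob(y_0<V<y)$ for $y>y_0$. Integration gives $\overline{D_V(V)}\geq k(V)^2/2$. Since $k_n\leq2k(V)$, we get $k_n^2/4\leq c_n\leq k_n$.

By Eq.~\ref{krec}, $J_0$ thus belongs to $\Omega_{SG}$ if and only if $k_n<1/b$ for some $n$. Each $k_n$ is continuous in $J_0$, so $\Omega_{SG}$ is open in $[0,\infty)$. It contains $0$, and
\begin{equation}
J_0\notin\Omega_{SG}\quad\Longrightarrow\quad c_n\geq \frac1{4b^2}\quad\text{for all }n .
\label{clower}
\end{equation}

The set $\Omega_{SG}$ is bounded. Indeed $x\star x'\geq\min(x,x')$, so $z_n=\overline{e^{-J_0X_n}}$ obeys $z_{n+1}\leq(2z_n)^b$. For $J_0\geq2$ one has $z_0=e^{-J_0^2/2}<1/4$, hence $z_n\to0$ and $c_n\to1$. So $\Omega_{SG}$ has at least one boundary point, and Eq.~\ref{clower} applies at each of them.

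Finally, the bound $D_X(x)\leq\min(k(X),\overline{X^2}/x^2)$ gives
\begin{equation}
0\leq\overline{X_n}=\int_0^\infty D_{X_n}(x)\,dx\leq2\left(k_n\overline{X_n^2}\right)^{1/2}.
\end{equation}
Hence $J^R_{av}/\Delta J^R\to0$ in $\Omega_{SG}$, and Eq.~\ref{clower} also applies at any critical point in the sense (iii).

\subsection{Comparison of concentration functions}
\label{sec_comp}

For a variable $X$ with a density and for $x\geq0$, let
\begin{equation}
Q_X(x)=\sup_{|E|\leq2x}\Prob(X\in E),\qquad T_X(x)=1-Q_X(x),
\end{equation}
where $E$ runs over Borel sets and $|E|$ is the Lebesgue measure. Equivalently $Q_X(x)=\Prob(|X^*|\leq x)$, where the density of $X^*$ is the symmetric decreasing rearrangement of that of $X$. The function $Q_X$ is concave. We write
\begin{equation}
X\succeq_\eta Y\quad\Longleftrightarrow\quad Q_X(x)\leq(1+\eta)Q_Y(x)\quad\text{for all }x\geq0,
\end{equation}
to express that $X$ is broader than $Y$ up to a defect $\eta$. The relation remains true if $Y$ is multiplied by a factor in $(0,1)$.

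For $\eta=0$ and symmetric unimodal laws, this is Birnbaum's peakedness order \cite{birnbaum}. The monotonicity of the Migdal-Kadanoff map in that setting was used by Pei \cite{pei}, together with density bounds that need no symmetry. Monotonicity also underlies the study of $(\min,+)$ recursions in \cite{KKT}. Here we must compare an asymmetric flow with a symmetric one, and gain a fixed factor at each step.

The reference laws belong to the class $\cL$ of even log-concave densities. We use the standard facts \cite{SW} that log-concavity passes to tail functions, convolutions and non-degenerate weak limits, and that weakly convergent log-concave densities converge pointwise inside the support of the limit. If $Y\in\cL$ has density $f$, then $\cS Y$ has density $2f(x)T_Y(|x|)$. So $\cL$ is stable under $\cS$ and $\cP$, and it contains all $Y_n$. Concavity of $\ln T_Y$ gives, for $0<\delta<1$,
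\begin{equation}
T_Y(x)\leq e^{-2f(0)x},\qquad \overline{Y^2}\leq\frac1{2f(0)^2},\qquad T_Y((1-\delta)x)\geq T_Y(x)^{1-\delta}.
\label{lc}
\end{equation}
We call $Y$ normalized if $f(0)=1/2$. The normalized laws of $\cL$ form a weakly compact set.

\subsubsection{Bonds in parallel}

The rearrangement inequality for convolutions \cite{BLL,WM} states that, for independent variables with densities,
\begin{equation}
Q_{K_1+\dots+K_b}(x)\leq\Prob(|K_1^*+\dots+K_b^*|\leq x).
\label{bll}
\end{equation}
Independent sums of symmetric unimodal variables are symmetric unimodal. If $W$ is such a variable, with density $w$, an integration by parts gives
\begin{equation}
\Prob(|K^*+W|\leq x)=\int_0^\infty\left[w(x-y)-w(x+y)\right]Q_K(y)\,dy,
\label{kernel}
\end{equation}
and the kernel is non-negative. Replacing the terms of Eq.~\ref{bll} one at a time, we obtain for $K^0\in\cL$ and any choice of signs
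\begin{equation}
K\succeq_\eta K^0\quad\Longrightarrow\quad Q_{\pm K_1\pm\dots\pm K_b}\leq(1+\eta)^b\,Q_{\cP K^0}.
\label{parallel}
\end{equation}

\subsubsection{Bonds in series}

\begin{lemma}\label{lem_series}
Every $X$ with a density satisfies $T_{\cS X}\geq T_X^2$, with equality in $\cL$. Consequently $X\succeq_\eta Y\in\cL$ implies $\cS X\succeq_\eta\cS Y$.
\end{lemma}

\pf Given $E$, we build a set $E'$ of the same measure. Whenever $E$ contains exactly one point of a pair $\{x,-x\}$, we replace it by the point of the pair where $p$ is larger. Eq.~\ref{q} and the identity $q(x)+q(-x)=2[p(x)+p(-x)]\Prob(|X|>|x|)$ give
\[
\Prob(\cS X\in E)\leq2\int_{E'}p(x)\Prob(|X|>|x|)\,dx .
\]
The right side is the probability that, among two copies of $X$, the one of smaller modulus lies in $E'$. It is thus at most $1-\Prob(X\notin E')^2$. Equality in $\cL$ follows from $|\cS X|=\min(|X|,|X'|)$. The last claim holds because $Q\mapsto1-(1-Q)_+^2$ is non-decreasing, concave, and zero at $0$. \epf

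The next lemma removes most of a defect in exchange for a small loss of scale.

\begin{lemma}\label{lem_absorb}
If $X\succeq_\eta Y\in\cL$ and $0<\delta<1$, then $\cS X\succeq_{\eta^2/(2\delta)}(1-\delta)\cS Y$.
\end{lemma}

\pf Put $T=T_Y(x)$ and $\tilde T=T_X((1-\delta)x)$. Since $T^{1-\delta}\geq T+\delta T(1-T)$, Eq.~\ref{lc} gives
\[
1-\tilde T\leq(1+\eta)(1-T)(1-\delta T),\qquad\text{hence}\qquad T-\tilde T\leq(1-T)(\eta-\delta T).
\]
Using Lemma \ref{lem_series} and $2T(\eta-\delta T)\leq\eta^2/(2\delta)$, we get
\[
Q_{\cS X}((1-\delta)x)\leq1-\tilde T^2\leq1-T^2+2T(T-\tilde T)\leq\left(1+\frac{\eta^2}{2\delta}\right)(1-T^2).
\]
This is the claim, because $Q_{\cS Y}(x)=1-T^2$. \epf

For $0<\eta\leq1/(8b)$, the choice $\delta=2b\eta$ and Eq.~\ref{parallel} give $\cR X\succeq_{\eta/2}(1-2b\eta)\cR Y$. By iteration,
\begin{equation}
X\succeq_\eta Y\in\cL\quad\Longrightarrow\quad \cR^jX\succeq_{2^{-j}\eta}(1-4b\eta)\,\cR^jY\quad\text{for all }j\geq0 .
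\label{iterate}
\end{equation}

\subsubsection{From a gain at one point to a gain of scale}

From now on, $\kappa=1/(24b^2)$.

\begin{lemma}\label{lem_spread}
For each $\gamma\in(0,1)$ there is $\epsilon_0\in(0,1)$, depending only on $\gamma$ and $b$, with the following property. Let $0<\epsilon\leq\epsilon_0$, and let $Y$ be a positive multiple of some $Y_n$. If $K\succeq_{\kappa\epsilon}\cS Y$ and $\sup(Q_{\cS Y}-Q_K)\geq\gamma$, then
\[
\cP K\succeq_{3b\kappa\epsilon}(1+\epsilon)\cR Y .
\]
\end{lemma}

\pf We may take $Y$ normalized. Put $K^0=\cS Y$ and $Z=\cR Y$, and let $w$ be the density of the sum of $b-1$ copies of $K^0$. The densities of $K^0$ and $Z$ are at most $1$. Moreover $T_{K^0}(x)\leq e^{-2x}$ and $\overline{Z^2}\leq b/2$. Define $R$ by $e^{-2R}=\gamma/2$. By Chebyshev's inequality, there is $R'$ depending only on $b$ such that $T_Z(R'/4)\leq\kappa/4$.

Let $Q_{K^0}-Q_K$ be maximal at $y_0$. At $y_1=\min(y_0,R)$ this difference is at least $\gamma/2$. Since $Q_{K^0}$ is $2$-Lipschitz and $Q_K$ is non-decreasing, the difference is at least $\gamma/4$ on $I=[y_1-\gamma/8,y_1]\subset[\gamma/8,R]$. Hence $Q_K\leq(1+\kappa\epsilon)(Q_{K^0}-\frac\gamma4 1_I)$. We use this bound for the last replacement in Eq.~\ref{bll} and find
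\begin{equation}
Q_{\cP K}(u)\leq(1+\kappa\epsilon)^b\left[Q_Z(u)-g(u)\right],\qquad g(u)=\frac\gamma4\int_I\left[w(u-y)-w(u+y)\right]dy .
\label{gain}
\end{equation}

We next bound $g$ from below, uniformly in $n$. Every law in the compact closure of the normalized sequence $(Y_n)$ has unbounded support. This is clear for the $Y_n$ themselves. A limit point can be written as $\cR^jY'$ with $Y'\in\cL$ for every $j$, by compactness and weak continuity of $\cR$. Each step multiplies the radius of the support by $b$, and the standard deviation by at most $\sqrt b$. For a limit point, the ratio of the two is therefore at least $b^{j/2}$ for every $j$.

On this closure, the density of $K^0$ is thus positive and strictly decreasing on $[0,\infty)$, and so is its convolution power $w$. By compactness there is $w_0>0$, independent of $n$, such that
\[
w(R+R')\geq w_0,\qquad \frac8\gamma\ln\frac{w(0)}{w(\gamma/8)}\geq w_0 .
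\]
Log-concavity then gives $-w'\geq w_0^2$ almost everywhere on $[\gamma/8,R+R']$. For $y\in I$ and $0\leq u\leq R'$, it follows that
\[
w(u-y)-w(u+y)\geq w(\max(u,y))-w(u+y)\geq w_0^2\min(u,\gamma/8).
\]
Since $Q_Z(u)\leq\min(2u,1)$, there is $\epsilon_0\in(0,1)$ such that $g(u)\geq\epsilon_0Q_Z(u)$ for $u\leq R'$.

Now let $u=(1+\epsilon)x$. If $u\leq R'$, concavity of $Q_Z$ gives
\[
Q_Z(u)-g(u)\leq(1-\epsilon_0)(1+\epsilon)Q_Z(x)\leq Q_Z(x).
\]
If $u>R'$, then $x>R'/2$, and concavity gives
\[
Q_Z(u)-Q_Z(x)\leq2\epsilon\left[Q_Z(x)-Q_Z(x/2)\right]\leq\kappa\epsilon/2\leq\kappa\epsilon\,Q_Z(x).
\]
In both cases Eq.~\ref{gain} yields $Q_{\cP K}((1+\epsilon)x)\leq(1+\kappa\epsilon)^{b+1}Q_Z(x)\leq(1+3b\kappa\epsilon)Q_Z(x)$. \epf

\subsection{Spin-glass fixed point at $J_0=0$}

Let $Y_n'=\cR^nY_0'$ be any flow starting in $\cL$. We call $a>0$ admissible if $Y_n'\succeq_{\eta_n}aY_n$ for some sequence $\eta_n\to0$, and we denote by $\alpha$ the supremum of the admissible values.

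For small $a$ one has $Y_0'\succeq_{1/(8b)}aY_0$, because $Y_0'$ has a bounded density. So Eq.~\ref{iterate} shows that $\alpha>0$. Exchanging the two flows gives $Y_n\succeq_{o(1)}a'Y_n'$ for some $a'>0$, and comparing the densities at the origin shows that $\alpha\leq1/a'$. The value $\alpha$ is itself admissible, since $Q_{aY}\leq(\alpha/a)Q_{\alpha Y}$ for $a<\alpha$ by concavity.

Suppose that $\sup(Q_{\cS(\alpha Y_n)}-Q_{\cS Y_n'})\geq\gamma>0$ for infinitely many $n$. At a large such $n$, Lemmas \ref{lem_series} and \ref{lem_spread} apply with $\epsilon=\epsilon_0$. Eq.~\ref{iterate}, with $\eta=3b\kappa\epsilon=\epsilon/(8b)$, then shows that $\alpha(1+\epsilon)(1-\epsilon/2)>\alpha$ is admissible. This is a contradiction. Together with the admissibility of $\alpha$, it proves that
\begin{equation}
\sup_x\left|T_{Y_n'}(x)^2-T_{\alpha Y_n}(x)^2\right|\longrightarrow0 .
\label{merge}
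\end{equation}

We first apply Eq.~\ref{merge} to $Y_n'=Y_{n+1}$, and call $\lambda$ the corresponding value of $\alpha$. Any limit point $Y_*$ of the normalized $Y_n$ then satisfies $\cR Y_*=\lambda Y_*$. We next apply it to $Y_n'=\lambda^nY_*$, and conclude that $Y_n/\lambda^n$ converges in law to a positive multiple of $Y_*$. By Eq.~\ref{merge}, the same holds for every flow in $\cL$. The variances converge as well, by the tail bound of Eq.~\ref{lc}. This defines
\begin{equation}
\theta^{SG}=\log_2\lambda .
\end{equation}

\subsection{Growth of the width at a critical point}

It remains to show that the asymmetry of Eq.~\ref{clower} supplies the gain required by Lemma \ref{lem_spread} at every step. The mechanism is that the density of $V+V'$ can approach its upper bound only near the median, whereas the series operation gives full weight only to the neighborhood of the origin.

\begin{lemma}\label{lem_gap}
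For each $c\in(0,1]$ there is $\gamma\in(0,1/5)$ with the following property. Let $X=V+V'$, where $V$ and $V'$ are independent with density $v$, and let $Y\in\cL$ have density $f$. If $\overline{{\rm sign}\,X}\geq c$ and $\int v^2\leq(1+\gamma)f(0)$, then $\sup(Q_{\cS Y}-Q_{\cS X})\geq\gamma$.
\end{lemma}

\pf We take $Y$ normalized and define
\[
\tau=\frac c8,\qquad e^{-2R}=\frac{\tau^2}2,\qquad \beta=\frac{\tau^2}{2R},\qquad\gamma=\frac{\beta^2}2,
\]
so that $\gamma\leq\beta\leq\tau$. If $T_V(R)\geq\tau$, then $T_X(R)\geq\tau$, and Lemma \ref{lem_series} gives $T_{\cS X}(R)\geq\tau^2$. Since $T_{\cS Y}(R)\leq\tau^2/2$, the claim follows.

Otherwise $V$ lies with probability at least $1-\tau$ in a set $E$ of measure at most $2R$. Put $M=\int v^2$ and $v_x(y)=v(x-y)$. The density of $X$ is
\begin{equation}
p(x)=M-\tfrac12\|v-v_x\|_2^2 .
\label{pM}
\end{equation}
We compare $\Prob(V>x-V')$ with $\Prob(V>V')=1/2$, and apply the Cauchy-Schwarz inequality on $E\cup(x-E)$. This gives
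\begin{equation}
2\Prob(X>x)-1\leq\|v-v_x\|_1\leq2\sqrt R\,\|v-v_x\|_2+2\tau .
\label{median}
\end{equation}

If $\Prob(|X|\leq|x|)\leq2\tau$, then $2\Prob(X>\pm x)-1\geq c-4\tau=4\tau$. Eqs.~\ref{pM} and \ref{median} give $p(\pm x)\leq M-\beta$, so $q(x)\leq2M-2\beta$ by Eq.~\ref{q}. If instead $\Prob(|X|\leq|x|)>2\tau$, Eq.~\ref{q} gives $q(x)\leq2M(1-2\tau)$. Since $2M\leq1+\beta$, we have $q\leq1-\beta$ everywhere. Therefore
\[
Q_{\cS Y}(x)-Q_{\cS X}(x)\geq1-e^{-2x}-2(1-\beta)x\geq2\beta x-2x^2,
\]
which equals $\gamma$ at $x=\beta/2$. \epf

Now let $J_0\notin\Omega_{SG}$. We take $\gamma$ from Lemma \ref{lem_gap} with $c=1/(4b^2)$. We then choose $0<\epsilon\leq\epsilon_0(\gamma)$ with $(1+\kappa\epsilon)^b(1+\epsilon)\leq1+\gamma$, and set
\begin{equation}
a=(1+\epsilon)(1-\epsilon/2)>1 .
\end{equation}
These constants depend only on $b$. Let $v_n$ and $f_n$ be the densities of $V_n$ and $Y_n$. We prove by induction that
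\begin{equation}
\cS X_n\succeq_{\kappa\epsilon}\cS(a^nY_n)\qquad\text{and}\qquad\int v_n^2\leq(1+\gamma)\,a^{-n}f_n(0).
\label{induction}
\end{equation}
For $n=0$, this follows from $Q_{X_0}=Q_{Y_0}$, Lemma \ref{lem_series} and $\int v_0^2=f_0(0)$.

Assume Eq.~\ref{induction} at step $n$. By Eq.~\ref{clower}, Lemma \ref{lem_gap} applies to $X_n$ and $Y=a^nY_n$. Lemma \ref{lem_spread} then gives
\[
X_{n+1}\succeq_{3b\kappa\epsilon}(1+\epsilon)a^nY_{n+1}.
\]
Lemma \ref{lem_absorb} with $\delta=\epsilon/2$ yields the first statement at step $n+1$, with defect $9b^2\kappa^2\epsilon\leq\kappa\epsilon$. For the second statement, $\int v_{n+1}^2$ is the value at the origin of the continuous density of $V_{n+1}-V_{n+1}'$, which is a signed sum of $b$ copies of $\cS X_n$. The limit $x\to0$ of Eq.~\ref{parallel} gives
\[
\int v_{n+1}^2\leq(1+\kappa\epsilon)^ba^{-n}f_{n+1}(0)\leq(1+\gamma)a^{-n-1}f_{n+1}(0),
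\]
and the induction is complete.

The density of $X_n$ is at most $\int v_n^2$, and a density bounded by $M$ has variance at least $1/(12M^2)$. With the variance bound of Eq.~\ref{lc}, we obtain
\begin{equation}
{\rm Var}\,X_n\geq\frac{a^{2n}}{6(1+\gamma)^2}\,{\rm Var}\,Y_n\geq\frac{a^{2n}}9\,{\rm Var}\,Y_n .
\end{equation}

\subsection{Conclusion}

Setting $\delta_b=\log_2a$, we have proved the following.

\begin{theorem}\label{thm1}
Let $b\geq2$ be even.

(i) At $J_0=0$, there is an exponent $\theta^{SG}$ such that $J^R(L)/L^{\theta^{SG}}$ converges, in law and in variance, to a non-degenerate limit. Every even log-concave bare distribution gives the same exponent, and the same limit up to scale.

(ii) There is $\delta_b>0$ such that, for every $J_0\geq0$ outside $\Omega_{SG}$ and every $L=2^n$,
\begin{equation}
\Delta J^R(L;J_0)\geq\tfrac13\,L^{\delta_b}\,\Delta J^R(L;0).
\label{main}
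\end{equation}
This applies at every boundary point of the spin-glass phase, and whenever $J^R_{av}/\Delta J^R$ does not tend to zero. In particular, Eq.~\ref{regC} can hold only with $\theta^c\geq\theta^{SG}+\delta_b$.
\end{theorem}

\section{Critical exponents in high dimensions}
\label{sec_large}

In this section $b$ is a sufficiently large integer of either parity, and $\zeta=b^{-1/2}$. As in \cite{gardner,CE,kamphorst,BKM}, we use the fact that a sum over many branches is nearly Gaussian. Unless stated otherwise, the constants $C$ and those implied by $O(\cdot)$ do not depend on $b$. The symbol $\asymp$ means that a ratio stays between two positive constants.

\subsection{Recursion for the mean and for the shape}

We write the coupling as $\Delta J^R\,(m+W)$, where $m=J^R_{av}/\Delta J^R$ and
\begin{equation}
\overline{e^{itW}}=e^{-t^2/2}+h(t).
\end{equation}
The shape $h$ belongs to the real Banach space of functions that are analytic for $|{\rm Im}\,t|<1$ and satisfy $h(-t^*)=h(t)^*$ and $h(t)=O(t^3)$, with norm
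\begin{equation}
\|h\|=\sup_{|{\rm Im}\,t|<1}(1+|t|)^{10}|h(t)| .
\end{equation}
Subscripts $e$ and $o$ denote the even and odd parts in $t$. Let $\mu(m,h)$ and $\Sigma(m,h)$ be the mean and the standard deviation of $K=\cS(m+W)$, and put $G=\mu/\Sigma$. Let $H(m,h)$ be the shape of $\cP K$. One renormalization step reads exactly
\begin{equation}
m'=\sqrt b\,G(m,h),\qquad h'=H(m,h),\qquad \frac{(\Delta J^R)'}{\Delta J^R}=\sqrt b\,\Sigma(m,h),\qquad \frac{(J^R_{av})'}{J^R_{av}}=b\,\frac{\mu(m,h)}m,
\label{map}
\end{equation}
and the initial condition is $(m,h)=(J_0,0)$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem_clt}
There is $r_0>0$ such that, for large $b$, the functions $\mu,\Sigma,H$ are of class $C^6$ on $\{m\geq-1,\ \|h\|\leq r_0\}$. Uniformly on this set:

(a) $\mu-m$, $\Sigma$, $1/\Sigma$ and their derivatives are $O(1)$.

(b) $H$ and its derivatives are $O(\zeta)$, while $H_e$ and its derivatives are $O(\zeta^2)$.

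(c) At fixed $b$, the functions $\Sigma$ and $H$ differ by $O(e^{-m/4})$ from the functions $\Sigma_\infty(h)$ and $H_\infty(h)$ obtained by replacing $K-m$ with $\min(W,W')$.
\end{lemma}

For $h=0$, Eq.~\ref{star} gives $K=|m+U|-|U'|$, where $U$ and $U'$ are independent centered Gaussian variables of variance $1/2$. Hence
\begin{equation}
\mu(m,0)=\int_0^m{\rm erf}(x)\,dx,\qquad \Sigma^2(m,0)=1+m^2-\frac1\pi-\left(\mu(m,0)+\frac1{\sqrt\pi}\right)^2 .
\end{equation}
It follows that $\Sigma_\infty^2(0)=1-1/\pi$, that $G(m,0)\asymp\min(m,m^2)$ for $m>0$, and that
\begin{equation}
\Sigma^2(m,0)=\left(1-\frac2\pi\right)\left[1+m^2+O(m^4)\right],\qquad G(m,0)=\frac{m^2}{\sqrt{\pi-2}}\left[1-\frac23m^2+O(m^4)\right].
\label{gauss}
\end{equation}

Reversing the sign of the coupling does not change the law of $K$. For $|m|\leq1$ and fixed $h_e$, the functions $\Sigma,G,H$ are therefore even in $z=(m,h_o)$. Moreover $G$ and $H_o$ vanish at $z=0$, where $K$ is symmetric. Taylor's formula of second order in $z$ gives, for $\|h_o\|\leq m\leq1$,
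\begin{align}
H_o(m,h)&=O(\zeta m^2),\qquad H_e(m,h)=H_e(0,h_e)+O(\zeta^2m^2),\label{taylorH}\\
F(m,h)-F(0,h_e)&=F(m,0)-F(0,0)+O(m^2\|h\|+m\|h_o\|)\qquad\text{for }F=G,\ \ln\Sigma .\label{taylorF}
\end{align}

Choose $C_0$ such that $\|H\|\leq C_0\zeta$, and consider
\begin{equation}
\cD=\{m\geq0,\ \|h\|\leq C_0\zeta,\ \|h_o\|\leq\zeta m\}.
\end{equation}
In $\cD$ one has $m'=\sqrt b\,G(m,0)[1+O(\zeta)]$, by Eq.~\ref{taylorF} for $m\leq1$ and by Lemma \ref{lem_clt}(a) for $m\geq1$. Consequently $\|H_o\|\leq C\zeta\min(m^2,1)=O(\zeta^2m')$. So $\cD$ is invariant, and it contains all the flows of interest.

We measure $m$ in the unit
\begin{equation}
\hat m=\sqrt{\frac{\pi-2}b},\qquad u=\frac m{\hat m}.
\end{equation}
For bounded $u$, Eq.~\ref{gauss} gives $u'=u^2[1+O(\zeta)]$. For large $u$ we use $G(m,0)\asymp\min(m,m^2)$. Throughout $\cD$, we thus have
\begin{equation}
u'\leq0.8\,u\quad\text{if }u\leq\tfrac34,\qquad u'\geq1.2\,u\quad\text{if }u\geq\tfrac54 .
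\label{escape}
\end{equation}

By Lemma \ref{lem_clt}, the map $H(0,\cdot)$ on even shapes and the map $H_\infty$ are contractions of the ball $\|h\|\leq C_0\zeta$. Their fixed points $h^{SG}=O(\zeta^2)$ and $h^F=O(\zeta)$ determine the exponents of the two phases:
\begin{align}
\theta^{SG}&=\log_2\left[\sqrt b\,\Sigma(0,h^{SG})\right]=\tfrac12\log_2\left[b\left(1-\tfrac2\pi\right)\right]+O(b^{-1}),\label{thSG}\\
\theta^F_{var}&=\log_2\left[\sqrt b\,\Sigma_\infty(h^F)\right]=\tfrac12\log_2\left[b\left(1-\tfrac1\pi\right)\right]+O(b^{-1/2}).\label{thF}
\end{align}
Eq.~\ref{thSG} recovers the value found in \cite{SY,BKM}. The limit $m=\infty$ is the interface recursion of Derrida and Griffiths \cite{DG}.

\subsection{Critical point $J_0=J_c$}

\subsubsection{Existence and uniqueness}

Let $\cN$ be the closed convex subset of $\cD$ where $|u-1|\leq1/4$. The first derivatives of $G$ vanish at $z=0$, and $\|h_o\|=O(\zeta^2)$ in $\cN$. So Lemma \ref{lem_clt} and Eq.~\ref{gauss} give, in $\cN$,
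\begin{equation}
\frac{\partial m'}{\partial m}=2u+O(\zeta),\qquad\frac{\partial m'}{\partial h}=O(1),\qquad\frac{\partial h'}{\partial(m,h)}=O(\zeta).
\label{jac}
\end{equation}
The auxiliary map $(m,h)\mapsto(2m-m',h')$ sends $\cN$ into itself, because $2u-u^2\in[15/16,1]$ and $H_o=O(\zeta^3)$. By Eq.~\ref{jac}, it is a contraction for the norm $\max(|m|,C_1\|h\|)$, where $C_1$ is a large constant. Hence the renormalization map has a unique fixed point $x_*=(m_*,h_*)$ in $\cN$.

Consider the difference $(\delta m,\delta h)\neq0$ of two points of $\cN$, and the cone $\|\delta h\|\leq\zeta^{1/2}|\delta m|$. Eq.~\ref{jac} has two consequences:

(i) if the difference lies in the cone, so does the difference of the images, and $\delta m'/\delta m\geq4/3$;

(ii) otherwise $\|\delta h'\|\leq C\zeta^{1/2}\|\delta h\|$.

If two flows stay in $\cN$ forever, (i) forbids a non-zero difference in the cone at any step. By (ii), they then approach each other exponentially. The difference of two initial conditions $(J_0,0)$ lies in the cone, so at most one of them generates such a flow.

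On the other hand, consider the set of $J_0$ with $u_n<3/4$ for some $n$, and the set of $J_0$ with $u_n>5/4$ for some $n$. Both are open and non-empty, and they are disjoint by Eq.~\ref{escape}. They cannot cover $[0,\infty)$. So exactly one value $J_c$ is left, and the two sets are $[0,J_c)$ and $(J_c,\infty)$.

The flow $x_n^c$ issued from $J_c$ converges exponentially to $x_*$. With Eq.~\ref{map}, this proves Eq.~\ref{regC}, where
\begin{equation}
\theta^c=\log_2\left[\sqrt b\,\Sigma(m_*,h_*)\right].
\end{equation}

\subsubsection{Critical stiffness exponent}

Along the critical flow, Lemma \ref{lem_clt}(b) and Eq.~\ref{taylorH} give $h_e=O(\zeta^2)$ and $h_o=O(\zeta^3)$. Eqs.~\ref{gauss} and \ref{taylorF} then yield $\ln u_{n+1}=2\ln u_n+O(\zeta^2)$. Since $\ln u_n$ stays bounded, it must be $O(\zeta^2)$ for every $n$. Thus
\begin{equation}
J_c=\hat m\,[1+O(\zeta^2)],\qquad m_*=\hat m\,[1+O(\zeta^2)].
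\end{equation}
Eq.~\ref{taylorH} also gives $\|h_{*e}-h^{SG}\|\leq C\zeta^4+C\zeta^2\|h_{*e}-h^{SG}\|$, so that $h_{*e}-h^{SG}=O(\zeta^4)$. The non-Gaussian corrections of order $1/b$ therefore cancel between the two fixed points. From Eqs.~\ref{gauss} and \ref{taylorF},
\begin{equation}
(\theta^c-\theta^{SG})\ln2=\ln\frac{\Sigma(m_*,h_*)}{\Sigma(0,h_{*e})}+O(\zeta^4)=\frac{m_*^2}2+O(\zeta^4)=\frac{\pi-2}{2b}+O(b^{-2}).
\label{gap}
\end{equation}

\subsubsection{Correlation length exponent}

By Eq.~\ref{jac}, the Jacobian $\mathsf M$ at $x_*$ is within $O(\zeta)$ of the operator $(\delta m,\delta h)\mapsto(2\delta m+\frac{\partial m'}{\partial h}\delta h,\,0)$. This operator is twice a rank-one projection of norm $O(1)$. By the perturbation theory of isolated eigenvalues \cite{kato}, $\mathsf M$ has a simple real eigenvalue $\Lambda=2+O(\zeta)$, with a left eigenvector of the form $\ell(\delta m,\delta h)=\delta m+O(\|\delta h\|)$.

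To compute $\Lambda$, we apply $\mathsf M$ to the vector $z_*=(m_*,h_{*o})$, whose norm is $O(\zeta)$. Let $G_4$ be the quartic term of the Taylor expansion of $G$ in $z$. Evenness in $z$ and Euler's identity give, at $x_*$,
\[
z\cdot\partial_zG=2G+2G_4+O(\zeta^6),\qquad z\cdot\partial_zH_o=2H_o+O(\zeta^5),\qquad z\cdot\partial_zH_e=O(\zeta^4).
\]
Here $\sqrt b\,G=m_*$ and $H_o=h_{*o}$. Since $h_{*e}=O(\zeta^2)$ and $h_{*o}=O(\zeta^3)$, Eq.~\ref{gauss} gives $G_4=-\frac23m_*^4/\sqrt{\pi-2}+O(\zeta^6)$. Hence $\mathsf Mz_*=(2-\frac43\hat m^2)z_*+O(\zeta^4)$. Applying $\ell$ and using $\ell(z_*)\asymp\zeta$, we obtain
\begin{equation}
\Lambda=2-\frac{4(\pi-2)}{3b}+O(b^{-3/2}),\qquad\nu\equiv\frac{\ln2}{\ln\Lambda}.
\label{Lambda}
\end{equation}

From here to the end of Section \ref{sec_ferro}, $b$ is fixed and constants may depend on it. Let $J_0\neq J_c$ be close to $J_c$, and let $N$ be the first step at which its flow $x_n$ lies outside $\cN$. The difference $e_n=x_n-x_n^c$ stays in the cone for $n\leq N$. Therefore
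\[
|\ell(e_n)|\asymp\|e_n\|,\qquad\|e_N\|\asymp1,\qquad\|e_n\|\leq C(3/4)^{N-n}.
\]
For $n<N$, the ratio $\ell(e_{n+1})/\ell(e_n)$ is at least $1$ and equals $\Lambda+O(\|e_n\|+\|x_n^c-x_*\|)$. The sum of these errors is bounded uniformly in $J_0$, so $|J_0-J_c|\Lambda^N\asymp1$. The same summability applies to the factors $\sqrt b\,\Sigma(x_n)$ of Eq.~\ref{map}. The crossover length $\xi=2^N$ thus satisfies
\begin{equation}
\xi\asymp|J_0-J_c|^{-\nu},\qquad J^R_{av}(\xi)\asymp\Delta J^R(\xi)\asymp\xi^{\theta^c}.
\label{cross}
\end{equation}

\subsection{Spin-glass phase $J_0<J_c$}

Once the flow has left $\cN$, $m_n$ decays geometrically by Eq.~\ref{escape}. Lemma \ref{lem_clt}(b) gives
\[
\|h_{n+1}-h^{SG}\|\leq\tfrac12\|h_n-h^{SG}\|+Cm_n .
\]
So $x_n$ tends to $(0,h^{SG})$ exponentially in $n-N$, uniformly in $J_0$. The product of the ratios $\Sigma(x_n)/\Sigma(0,h^{SG})$ over $n\geq N$ converges, and it is bounded above and below. This proves Eq.~\ref{regSG} for all $J_0<J_c$. Near $J_c$, Eq.~\ref{cross} gives
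\begin{equation}
\Upsilon(J_0)\asymp\xi^{\theta^c-\theta^{SG}}\asymp(J_c-J_0)^{-y},\qquad y=\nu(\theta^c-\theta^{SG}).
\label{ups}
\end{equation}

\subsection{Random ferromagnetic phase $J_0>J_c$}
\label{sec_ferro}

Now $m_n$ grows at least geometrically for $n\geq N$, and Lemma \ref{lem_clt} gives
\[
\|h_{n+1}-h^F\|\leq\tfrac12\|h_n-h^F\|+Ce^{-m_n/4}.
\]
The ratios $\Sigma(x_n)/\Sigma_\infty(h^F)$ and $\mu(x_n)/m_n=1+O(1/m_n)$ are bounded below by a positive constant. They tend to $1$ exponentially in $n-N$, uniformly in $J_0$. Their products converge, which proves Eq.~\ref{regF} for all $J_0>J_c$. Near $J_c$, Eq.~\ref{cross} gives
\begin{align}
\sigma(J_0)&\asymp(J_0-J_c)^s,& s&=\nu(d-1-\theta^c),\label{sig}\\
\rho(J_0)&\asymp(J_0-J_c)^r,& r&=\nu(\theta^F_{var}-\theta^c).\label{rho}
\end{align}

\subsection{Conclusion}

The relations between exponents in Eqs.~\ref{ups}--\ref{rho} were obtained in \cite{MG} from a scaling ansatz, and the equality of the three values of $\nu$ was observed there numerically. Here they follow from the flow itself. Inserting Eqs.~\ref{thSG}, \ref{thF}, \ref{gap} and \ref{Lambda}, we arrive at the following statement.

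\begin{theorem}\label{thm2}
There is $b_0$ such that, for every $b\geq b_0$, the model has a unique critical point $J_c$. Eqs.~\ref{regSG}, \ref{regF} and \ref{regC} hold respectively for $0\leq J_0<J_c$, $J_0>J_c$ and $J_0=J_c$, with positive finite limiting amplitudes. These amplitudes obey Eqs.~\ref{ups}--\ref{rho} as $J_0\to J_c$. For $b\to\infty$,
\begin{align}
J_c&=\sqrt{\frac{\pi-2}b}\left[1+O(b^{-1})\right],&
\theta^c-\theta^{SG}&=\frac{\pi-2}{2b\ln2}+O(b^{-2}),\nonumber\\
\nu&=1+\frac{2(\pi-2)}{3b\ln2}+O(b^{-3/2}),&
y&=\frac{\pi-2}{2b\ln2}+O(b^{-2}),\label{expansions}\\
s&=\frac12\log_2\frac{\pi b}{\pi-2}+O\!\left(\frac{\ln b}b\right),&
r&=\frac12\log_2\frac{\pi-1}{\pi-2}+O(b^{-1/2}).\nonumber
\end{align}
\end{theorem}

The coefficients depend only on the Gaussian functions $\mu(m,0)$ and $\Sigma(m,0)$. The theorem thus also shows that a Gaussian approximation in the spirit of \cite{SY} is exact to these orders.

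Table \ref{tab} compares the displayed terms with the published estimates of \cite{MG}. This comparison plays no role in the proofs, and we do not claim that these values of $b$ exceed $b_0$. It indicates that the small differences measured at $d=5$ and $d=6$ have the size predicted by Eq.~\ref{gap}.

\begin{table}[htbp]
\begin{tabular}{l|ccccc}
$d$ & 2 & 3 & 4 & 5 & 6\\ \hline
$\theta^c-\theta^{SG}$ from Eq.~\ref{expansions} & 0.412 & 0.206 & 0.103 & 0.051 & 0.026\\
$\theta^c-\theta^{SG}$ from \cite{MG} & 0.41 & 0.20 & 0.11 & 0.05 & 0.02\\ \hline
$\nu$ from Eq.~\ref{expansions} & 1.55 & 1.27 & 1.14 & 1.07 & 1.03\\
$\nu$ from \cite{MG} & 1.8 & 1.3 & 1.13 & 1.06 & 1.02\\ \hline
$r$ from \cite{MG} (exact limit $0.4538\ldots$) & 0.28 & 0.39 & 0.43 & 0.44 & 0.45
\end{tabular}
\caption{Truncated expansions at $b=2^{d-1}$, and numerical values taken from Ref.~\cite{MG}.}
\label{tab}
\end{table}

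\section{Conclusion}
\label{sec_conclusion}

We have studied the zero-temperature Migdal-Kadanoff flow of the domain-wall energy by a comparison argument valid in all integer dimensions, and by a controlled expansion in high dimensions. The results are the following:

(i) There is no integer dimension $d\geq2$ in which the critical and spin-glass stiffness exponents coincide. The coincidence proposed in \cite{MG} holds only in the limit $d\to\infty$, where the difference vanishes as $(\pi-2)2^{-d}/\ln2$.

(ii) For every large finite $d$, the transition is unique and is governed by a fixed point with one unstable direction. The stiffness modulus $\Upsilon$ diverges at $J_c$.

(iii) The exponent $r$ tends to $\frac12\log_2\frac{\pi-1}{\pi-2}=0.4538\ldots$ as $d\to\infty$, and not to the spherical value $1/2$.

We have not evaluated the constants $\delta_b$ and $b_0$. For even $b<b_0$, we have not proved that the critical point is unique or that $\ln\Delta J^R/\ln L$ converges there, so Eq.~\ref{main} is then a bound on its lower limit. Whether the strict inequality also holds on hypercubic lattices remains open.

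\appendix

\section{Estimates on characteristic functions}
\label{app}

We prove Lemma \ref{lem_clt}. Let $f$ be the real function with Fourier transform $e^{-t^2/2}+h(t)$, and let $f_G$ be the standard Gaussian density. Shifting the contour in the inversion formula gives
\begin{equation}
|f^{(j)}(x)-f_G^{(j)}(x)|\leq C\|h\|e^{-|x|}\qquad(0\leq j\leq8).
\label{fbound}
\end{equation}
For a general $h$, the function $f$ has integral one but need not be positive. In all cases we define $\mu$, $\Sigma$ and $H$ through the transform of $K-m$,
\begin{equation}
\chi(t)=\iint e^{it(x\star x'-m)}f(x-m)f(x'-m)\,dx\,dx' .
\label{chi}
\end{equation}

\subsection{Moments of one branch}

The operation $\star$ is $1$-Lipschitz for the maximum norm, and $m\star m=|m|$. For $m\geq-1$, this gives $|x\star x'-m|\leq\max(|x-m|,|x'-m|)+2$. So $\chi$ is analytic and bounded for $|{\rm Im}\,t|\leq1/2$.

The function $\chi$ is a quadratic polynomial in $h$. A derivative in $m$ either acts on $f$ or produces a factor $-it$. All derivatives of $\chi$ in $(m,h)$ up to order $7$ are therefore $O((1+|t|)^7)$, uniformly in $m$. Cauchy's formula at $t=0$ then bounds $\mu-m$, $\Sigma^2$ and their derivatives. At $h=0$ one has $\Sigma^2\geq{\rm Var}\,|U'|>0$, so $\Sigma$ is bounded below when $r_0$ is small. This proves (a).

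\subsection{Sum over the branches}

With the standardized transform $\hat\chi(\tau)=e^{-i\tau(\mu-m)/\Sigma}\chi(\tau/\Sigma)$, the new shape is
\begin{equation}
H(t)=\hat\chi(\zeta t)^b-e^{-t^2/2}.
\end{equation}
On a fixed small disk $|\tau|\leq\tau_0$, we can write $\hat\chi(\tau)=\exp[-\tau^2/2+\tau^3\psi(\tau)]$. Here $\psi$ is analytic, its derivatives in $\tau$ and in $(m,h)$ are bounded, and $|\tau\psi|\leq1/8$. For $|\zeta t|\leq\tau_0$ and $|{\rm Im}\,t|<1$, it follows that
\begin{equation}
H(t)=e^{-t^2/2}\left(e^{\zeta t^3\psi(\zeta t)}-1\right)=\zeta\,\psi(0)\,t^3e^{-t^2/2}+O\!\left(\zeta^2e^{-|t|^2/4}\right).
\label{edge}
\end{equation}
The same error bound holds after up to seven derivatives in $(m,h)$. The term of order $\zeta$ is odd in $t$.

It remains to treat $\tau=\zeta t$ with $|\tau|\geq\tau_0$ and $|{\rm Im}\,\tau|<\zeta$. We claim that in this range
\begin{equation}
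|\hat\chi(\tau)|\leq\min(1-c,\,C/|\tau|)
\label{decay}
\end{equation}
for some $c>0$. By Eqs.~\ref{q} and \ref{fbound}, the density $q$ of $K$ is continuous and piecewise $C^1$, with $|q(x)|+|q'(x)|\leq Ce^{-|x-m|}$. An integration by parts gives the bound $C/|\tau|$.

The bound $1-c$ is then needed only for $|\tau|\leq2C$. At $h=0$, the laws of $K-m$ for $m\in[-1,\infty]$ form a compact family of probability laws with densities. So $|\hat\chi|$ is uniformly smaller than $1$ for real $\tau$ with $\tau_0/2\leq|\tau|\leq2C$. Since $\hat\chi$ is uniformly Lipschitz in $h$ and $\tau$ near this set, Eq.~\ref{decay} follows for small $r_0$ and large $b$.

In the same range, the derivatives of $\hat\chi^b$ in $(m,h)$ up to order $7$, multiplied by the weight $(1+|t|)^{10}$, are at most $Cb^{12}(1+|\tau|)^{59}|\hat\chi(\tau)|^{b-7}$. By Eq.~\ref{decay}, this is exponentially small in $b$, uniformly in $\tau$. The same is true of the weighted Gaussian term. Together with Eq.~\ref{edge}, this proves (b). The uniform bounds on the seventh derivatives give the $C^6$ regularity in norm.

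\subsection{Limit of large mean}

One has $x\star x'=\min(x,x')$ when both arguments are positive. By Eq.~\ref{fbound}, the rest of the plane contributes $O(e^{-m/4})$ to Eq.~\ref{chi}, uniformly for $|{\rm Im}\,t|\leq1/2$. So $\chi$, $\mu-m$ and $\Sigma$ differ by $O(e^{-m/4})$ from their limits, and $|\hat\chi-\hat\chi_\infty|\leq C(1+|\tau|)e^{-m/4}$. Statement (c) now follows from Eq.~\ref{decay} and the inequality
\[
|\hat\chi^b-\hat\chi_\infty^b|\leq b\,|\hat\chi-\hat\chi_\infty|\max(|\hat\chi|,|\hat\chi_\infty|)^{b-1}.
\]

\end{document}
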